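\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\XX}{\mathcal X}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\begin{document}
\title{\Large\sc Betti Numbers of Generic Curves of Any Gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We compute all the graded Betti numbers of a generic curve of genus $g$ and arbitrary gonality $k$, embedded in $\PP^r$ by any line bundle of degree at least $4g-3$. This bound is optimal for $k\geq 3$. The linear strand is spanned by the Green-Lazarsfeld classes of pencils. Already in degree at least $3g$, it coincides with the linear strand of the gonal scroll from step $r-(g+1)/2$ on.
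\end{abstract}

\begin{center}
{\bf 1. Introduction}
\end{center}

\noindent
Throughout, $C$ is a smooth complex projective curve of genus $g\geq 2$, with canonical bundle $K$, and $L$ is a line bundle of degree $d\geq 2g+1$. We put $r=d-g$ and $b_{p,q}=\dim K_{p,q}(C,L)$. Apart from $b_{0,0}=1$, only the rows $q=1,2$ are nonzero, and Riemann-Roch gives
\begin{equation}\label{difference}
b_{p,1}-b_{p-1,2}=p\binom{r}{p+1}-g\binom{r-1}{p-1}.
\end{equation}
The basic source of linear syzygies is the construction of Green and Lazarsfeld (Appendix to \cite{Gr}), which for pencils reads:

\begin{theorem}\label{GL}
Let $\xi$ be an effective divisor, $z\in H^0(\OO_C(\xi))$ a rational function, and $\tau_0,\dots,\tau_p$ a basis of $H^0(L-\xi)$, with $p\geq 1$. If $z$ is not constant, then the cocycle
$$
\gamma(\xi,z)=\sum_i(-1)^i\,\tau_0\wedge\dots\wedge\widehat{\tau_i}\wedge\dots\wedge\tau_p\otimes z\tau_i
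$$
has a nonzero class in $K_{p,1}(C,L)$.
\end{theorem}

If $C$ has gonality $k$ and $d$ is large, it follows that $b_{r-k,1}\neq 0$. The gonality conjecture asserts that $b_{p,1}=0$ for $p>r-k$. Aprodu and Voisin \cite{AV} proved it for generic curves with $g/3<k<[g/2]+2$, as soon as $d\geq 3g$. Ein and Lazarsfeld \cite{EL} proved it for all curves. After work of Rathmann \cite{Ra}, and of Farkas and Kemeny \cite{FK}, the sharp bound on $d$ was found by Niu and Park \cite{NP}.

Much less is known about the values of the Betti numbers. Write $p=r-n$. Then (\ref{difference}) and the vanishing theorems leave undetermined the pairs $(b_{p,1},b_{p-1,2})$ with $k\leq n\leq g-1$. They are polynomials in $d$ for $d\gg 0$ \cite{EL}. Kemeny \cite{Ke} settled the case $n=k$ for generic curves with $4\leq k\leq (g+1)/2$. Recently Lee, Li and Park \cite{LLP} computed the whole table for hyperelliptic curves, and for generic curves of maximal gonality when $H^1(L-K)=0$. Their formula applies whenever $W^1_n(C)$ has the expected dimension, and they also have results for $n=g-2$. On a $k$-gonal curve, however, $W^1_n(C)$ has excess dimension in the entire range $k\leq n\leq g-k+1$.

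In this note we determine the table for every gonality. Let $\pi:C\to\PP^1$ be a cover of degree $k$, and set
$$
A=\pi^*\OO_{\PP^1}(1),\qquad c_u=g-n-u(k-2)\quad(u\geq 0).
$$
We write $[x^iv^jt^l]$ for the extraction of a coefficient from a power series; it gives zero if an exponent is negative.

\begin{theorem}\label{first}
Let $C$ be a generic curve of genus $g$ and gonality $k$, and assume $H^1(L-K)=0$, for instance $d\geq 4g-3$. Then for $1\leq p\leq r-1$ and $n=r-p$ we have
$$
b_{p-1,2}=\sum_{u\geq 0}\,[x^{n-uk}v^{c_u-1}t^{p-1}]\ \Phi_u,
$$
where
$$
\Phi_u=\frac{(1+vx)^g(1+x-vx)^2(1-v)^{u-2}\bigl((1+x)(1-v)+tv\bigr)^{u-1}}{(1+x)^{2g-d+u(k-1)}\,(1-t)^{u+1}}.
$$
For a given $p$, the assumption on $L$ can be weakened to
\begin{equation}\label{star}
h^1(L-K+uA)<c_u\ \text{ for all $u\geq 0$ such that $uk<n$ and $c_u>0$.}
\end{equation}
\end{theorem}

Together with (\ref{difference}), this gives all the Betti numbers. The term $u=0$ is the number found in \cite{LLP}, and the others are corrections due to $\pi$. In the range considered in \cite{AV}, only $u=0,1$ occur.

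The end of the linear strand has a simpler description. Let $X\subset\PP^r$ be the scroll swept out by the spans of the fibres of $\pi$.

\begin{theorem}\label{second}
Let $C$ be a generic curve of genus $g$ and gonality $k$, and let $d\geq 3g$. For all $p\geq r-(g+1)/2$, the restriction $K_{p,1}(X,\OO_X(1))\to K_{p,1}(C,L)$ is an isomorphism, and
$$
b_{p,1}=p\binom{r-k+1}{p+1}.
$$
\end{theorem}

For $p>r-k$ this is the gonality conjecture, with the degree bound of \cite{AV}, and for $p=r-k$ it is Kemeny's equality. The range of $p$ is optimal for $3\leq k\leq (g+1)/2$. Our last result is a converse to Theorem \ref{GL}.

\begin{theorem}\label{third}
Let $C$ be a generic curve of genus $g$ and gonality $k$, and assume $H^1(L-K)=0$. For every $1\leq p\leq r-1$, the space $K_{p,1}(C,L)$ is spanned by the classes $\gamma(\xi,z)$ with $\deg\xi=r-p$.
\end{theorem}

In these statements $2\leq k\leq[(g+3)/2]$, and {\em generic} means that $\pi$ lies in a dense open subset of the Hurwitz space. This subset does not depend on $L$.

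As in \cite{Vo}, \cite{EL} and \cite{LLP}, we study a kernel sheaf on the symmetric product $C_n$. In \cite{LLP} it is resolved by a Buchsbaum-Rim complex, which is not exact in the presence of excess dimension. We obtain a substitute by comparing pencils in $|\xi|$ with rank two subsheaves of $\pi_*\OO_C(\xi)$. The comparison is a wall-crossing in the spirit of Thaddeus \cite{Th}, and we carry it out by Teleman's method of local cohomology and weights \cite{Te}. Related Quot schemes are used in \cite{Li} to resolve splitting loci.

\begin{center}
{\bf 2. Proofs of main results}
\end{center}

\noindent
The genericity of $\pi$ enters only through the following result of H.~Larson (\cite{La}, Theorem 1.2 and its proof; the case $k=2$ is classical).

\begin{theorem}\label{larson}
If $\pi$ is generic, then for every line bundle $B$ on $C$ the natural map $H^1(\OO_C)\to H^1(\PP^1,\End\pi_*B)$ is surjective. A rank $k$ bundle $\mathcal E$ on $\PP^1$ is of the form $\pi_*B$ if and only if $h^1(\End\mathcal E)\leq g$.
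\end{theorem}

Let $\Xi\subset C\times C_m$ be the universal divisor, and $\pr$ the projection to $C_m$. For a line bundle $B$ on $C$, put $N_B=\det\pr_*(B|_\Xi)$ and $S_B=N_B\otimes N_{\OO}^{-1}$. The map $B\mapsto S_B$ is a homomorphism, and $S_y=\OO(\Xi)|_{\{y\}\times C_m}$ for a point $y$. We have ({\em see} \cite{NP}, \S 2)
\begin{equation}\label{cohomology}
\begin{aligned}
H^i(C_m,N_B)&={\textstyle\bigwedge^{m-i}}H^0(B)\otimes\Sym^iH^1(B),\\
H^i(C_m,S_B)&=\Sym^{m-i}H^0(B)\otimes{\textstyle\bigwedge^{i}}H^1(B).
\end{aligned}
\end{equation}

Fix $1\leq p\leq r-1$, and $n=r-p$. On $C_n$ we define sheaves $M$ and $Q$ by
$$
M=\pr_*K(-\Xi),\qquad 0\to Q\to R^1\pr_*K(-\Xi)\to\OO\to 0.
$$
The fibre of $Q$ at $\xi$ is dual to $H^0(\OO_C(\xi))/\mathbf C$.

Let $M_L$ be the kernel of $H^0(L)\otimes\OO_C\to L$. By (\ref{cohomology}), the derived direct image of $(K\boxtimes N_L)(-\Xi)$ on $C$ is $K\otimes\bigwedge^nM_L$. This is the Serre dual of $\bigwedge^pM_L\otimes L$. Now $H^1(\bigwedge^pM_L\otimes L)=K_{p-1,2}(C,L)$, while $Z=H^0(\bigwedge^pM_L\otimes L)$ is the space of Koszul cocycles, so that $K_{p,1}(C,L)=Z/\bigwedge^{p+1}H^0(L)$. Projecting to $C_n$ instead, we obtain
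\begin{equation}\label{koszul}
b_{p-1,2}=h^0(M\otimes N_L),\qquad b_{p,1}-b_{p-1,2}=\chi(Q\otimes N_L)-\chi(M\otimes N_L),
\end{equation}
and an exact sequence
\begin{equation}\label{leray}
0\to H^1(M\otimes N_L)\to Z^\vee\to H^0\bigl(R^1\pr_*K(-\Xi)\otimes N_L\bigr).
\end{equation}

Let $\XX_m$ be the algebraic stack of quadruples $(F,s,B,\varphi)$, where $F$ is a vector bundle of rank $2$ and degree $0$ on $\PP^1$, $s\in H^0(F)$, $B$ is a line bundle of degree $m$ on $C$, and $\varphi:F\to\pi_*B$ satisfies $\varphi(s)\neq 0$. The divisor $\xi$ of $\varphi(s)$ defines a morphism $f:\XX_m\to C_m$, and we identify $(B,\varphi(s))$ with $(\OO_C(\xi),1)$. Deformations are governed by the complex
$$
\mathbb T=\mathrm{Cone}\bigl(R\Gamma(\End F)\oplus R\Gamma(\OO_C)\to R\Gamma(F)\oplus R\Hom(F,\pi_*B)\bigr),
$$
of Euler characteristic $2m-g-1$. Let $\LL$ be the line bundle with fibre $(\det F_o)^{-1}$, where $o\in\PP^1$ is a fixed point.

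We denote by $G_n\subset\XX_n$ the open locus where $\varphi$ is injective. It is a projective scheme: it parametrises a divisor $\xi$ together with a subsheaf $F\subset\pi_*\OO_C(\xi)$ of rank $2$ and degree $0$ containing $1$. If $s$ has no zeros, then $F=\langle 1,z\rangle\otimes\OO_{\PP^1}$ for a pencil $\langle 1,z\rangle$ not composed with $\pi$.

\begin{lemma}\label{smooth}
If $\pi$ is generic, then $G_n$ is empty or smooth of pure dimension $2n-g-1$, and the points where $s$ has no zeros are dense in it. It is empty if $n\leq(g+1)/2$.
\end{lemma}

\noindent
{\em Proof of Lemma \ref{smooth}.}
For $s\neq 0$ the map $H^1(\End F)\to H^1(F)$ is onto. So the stack $\mathcal B$ of pairs $(F,s)$ with $s\neq 0$ is smooth, of dimension $-2$. If $s$ has $u\geq 1$ zeros, then $F\cong\OO(u)\oplus\OO(-u)$. These pairs form a substack of dimension $(u+1)-(2u+3)$, hence of codimension $u$.

The obstructions for $G_n\to\mathcal B$ lie in the cokernel of
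$$
H^1(\OO_C)\to H^1(\End\pi_*B)\to\Ext^1(F,\pi_*B).
$$
The first map is onto by Theorem \ref{larson}, and the second because $\varphi$ is injective. Thus $G_n\to\mathcal B$ is smooth, which proves the first assertion. Since $\xi$ can be moved in the pencil $\langle 1,z\rangle$, a nonempty $G_n$ has positive dimension. This proves the second. \hfill$\Box$

\bigskip

Fix a reduced divisor $D$ of degree $\delta\geq 2g-1$, and embed $C_n$ in $C_{n+\delta}$ by adding $D$. For $0\leq u\leq n/k$, let $P_u=|\OO_{\PP^1}(u)|$, with hyperplane bundle $\HH$, and consider the finite morphism
$$
\nu_u:\Sigma_u=P_u\times C_{n-uk}\longrightarrow C_n,\qquad (h,E)\mapsto\pi^*h+E.
$$
On $P_u$, let $T$ be the rank $u$ bundle such that $T^\vee\otimes\HH^{-1}$ is the tautological bundle with fibre $H^0(\OO_{\PP^1}(-u)|_h)$. For $u\geq 1$, the sequence defining $h$ gives
\begin{equation}\label{T}
0\to(\HH^{-1})^{\oplus(u-1)}\to\OO^{\oplus(2u-1)}\to T\to 0.
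\end{equation}
On $C_{n-uk}$ we have the vector bundles
$$
U=\pr_*\bigl((2uA+D)(\Xi)\bigr),\qquad W=U/H^0(\OO_{\PP^1}(2u))\otimes\OO,\qquad V=\bigoplus_{y\in D}S_y.
$$
Evaluation along $D$ gives a complex $U\to V$ representing $R\pr_*((2uA)(\Xi))$. By duality, $\det W\otimes\det V^{-1}=N_{K-2uA}^{-1}$.

We say that a complex is a {\em successive extension} of a finite list of complexes if it is built from them by distinguished triangles, each being used once. The next lemma is the main point of the paper.

\begin{lemma}\label{key}
Let $\pi$ be any cover such that $G_n$ is empty or of dimension $2n-g-1$.

{\rm (a)} In the derived category of $C_{n+\delta}$, the sheaf $M$ is a successive extension of the complexes
$$
\nu_{u*}\Bigl(\bigl(\Sym^aT\otimes\HH^{-2}\bigr)\boxtimes\bigl(\Sym^mW\otimes{\textstyle\bigwedge^l}V\otimes N_{K-2uA}^{-1}\bigr)\Bigr)[a+m],
$$
where $0\leq u\leq n/k$, and $a,m,l\geq 0$ satisfy $a+m+l=c_u-1$.

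{\rm (b)} There is an exact sequence
$$
0\to f_*(\LL|_{G_n})\to Q\to\nu_{1*}\HH^{-2}\to R^1f_*(\LL|_{G_n})\to 0,
$$
where $\nu_{1*}\HH^{-2}=0$ if $n<k$. The value of a section of $f_*(\LL|_{G_n})$ at a point $(\xi,\langle 1,z\rangle)$ is obtained by pairing its image in $Q|_\xi$ with $z$.
\end{lemma}

\noindent
{\em Proof of Lemma \ref{key}.} {\em Step 1.} A smooth ambient stack.

\bigskip

Let $\XX\subset\XX_{n+\delta}$ be the open substack where $s$ has at most $n/k$ zeros. It is of finite type. On $\XX$ we have $\Ext^1(F,\pi_*B)=0$, because $\deg(B-uA)\geq\delta$ for $u\leq n/k$. So $\XX$ is smooth over $\mathcal B$, and hence smooth, of dimension $2(n+\delta)-g-1$.

The restriction of $\pi^*F\to B$ to $D$ is a section $\sigma$ of the rank $2\delta$ bundle $\mathcal V$ with fibre $H^0((\pi^*F^\vee\otimes B)|_D)$. Its zero locus is $\XX_n$. Let $\KK$ be the Koszul complex of $\sigma$, placed in degrees $-2\delta,\dots,0$. We shall compute
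$$
\mathcal C=Rf_*(\KK\otimes\LL)
$$
by means of two different stratifications of $\XX$.

\bigskip
\noindent
{\em Step 2.} The strata.

\bigskip

Let $0\leq u\leq n/k$ and $\Sigma'_u=P_u\times C_{n+\delta-uk}$. To a point $(h,E')\in\Sigma'_u$ and a one-dimensional vector space $\lambda$ we attach
$$
F_1=\OO(h),\quad F_2=\OO(-u)\otimes\lambda,\quad B=\OO_C(\pi^*h+E'),
$$
and $F=F_1\oplus F_2$, $s=(1,0)$, $\varphi=(1_{E'},0)$. This defines a morphism $\mathcal Z_u=\Sigma'_u\times B\mathbf G_m\to\XX$. Sheaves on $\mathcal Z_u$ are graded by weights, and we give $\lambda$ weight $1$. The complex $\mathbb T|_{\mathcal Z_u}$ has weights $0,\pm 1$. Its part of weight $0$ is the tangent complex of $\mathcal Z_u$. The parts of weights $1$ and $-1$ are the vector bundles with fibres
$$
\NN^+=H^0(F_2|_h),\qquad\NN^-=\Hom(F_2,\pi_*B)/\Hom(F_2,F_1),
$$
of ranks $u$ and $\delta-c_u$.

Let $\XX^-_u$ be the locus where $s$ has exactly $u$ zeros. Let $\XX^+_u$ be the locus where the image of $\varphi$ is a line bundle of degree $u$. They are locally closed substacks, being the flattening strata of the zero scheme of $s$ and of $\mathrm{coker}\,\varphi$. We claim that
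\begin{equation}\label{strata}
\XX^\pm_u\ \text{is the total space of $\NN^\pm$ over $\mathcal Z_u$.}
\end{equation}

On $\XX^-_u$, the section $s$ generates a subbundle $F_1=\OO(h)$, with quotient $F_2$, and $\varphi|_{F_1}$ determines $E'$. The pair $(F,\varphi)$ is the pull-back of $\pi_*B\to\pi_*B/F_1$ by a unique map $F_2\to\pi_*B/F_1$. As $\Ext^1(F_2,F_1)=0$, these maps form the space $\NN^-$.

On $\XX^+_u$, the image of $\varphi$ with its section $\varphi(s)$ is $F_1=\OO(h)$. Its inclusion in $\pi_*B$ determines $E'$, and the kernel of $\varphi$ is $F_2$. The pair $(F,s)$ is an extension of $F_1$ by $F_2$ with a lifting of $1$. This is the same as an element of $\Ext^1(F_1/\OO,F_2)=\NN^+$. For any such element $s$ has at most $u$ zeros, so we stay in $\XX$. Both descriptions hold in families, which proves (\ref{strata}).

In particular these strata are smooth. Along $\mathcal Z_u$, the tangent complex of $\XX^+_u$ has only weights $0$ and $1$, with the same ranks as $\mathbb T$. Hence the normal bundle of $\XX^+_u$ restricts to $\NN^-$ on $\mathcal Z_u$. Likewise, that of $\XX^-_u$ restricts to $\NN^+$.

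The $\XX^-_u$ stratify $\XX$: the stratum $\XX^-_0$ is open, and $\bigcup_{u\geq i}\XX^-_u$ is closed for each $i$. The $\XX^+_u$, for all $u\geq 0$, stratify the complement of the open substack $\XX^\circ$ where $\varphi$ is injective, and $\bigcup_{u\leq i}\XX^+_u$ is closed for each $i$. Those with $u>n/k$ do not meet $\XX_n$. So $\KK$ is exact along them, and they can be ignored.

\bigskip
\noindent
{\em Step 3.} The contribution of a stratum.

\bigskip

Put $\mu=\lambda^{-1}\otimes\HH$, of weight $-1$. Over $\Sigma_u\subset\Sigma'_u$ we have
$$
\NN^+=\mu^{-1}\otimes T^\vee,\qquad\NN^-=\mu\otimes W,\qquad\LL=\mu\otimes\HH^{-2}.
$$
On $\mathcal Z_u$ the bundle $\mathcal V$ splits according to $F=F_1\oplus F_2$. The first component of $\sigma$ is a regular section cutting out $\Sigma_u$. The second is zero, and the second summand restricts to $\mu\otimes V$. Thus $\KK|_{\mathcal Z_u}$ is quasi-isomorphic to the direct image of $\bigoplus_j\bigwedge^j(\mu\otimes V)^\vee[j]$ from $\Sigma_u\times B\mathbf G_m$.

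Let $\mathcal Y=\XX^\pm_u$, viewed as a closed substack of an open substack of $\XX$, with normal bundle $\NN$. The local cohomology of $\OO$ along $\mathcal Y$ is concentrated in degree $\rk\NN$. It is an increasing union of sheaves with successive quotients $\Sym^m\NN\otimes\det\NN$, $m\geq 0$. By (\ref{strata}), pushing forward from $\mathcal Y$ to $\Sigma'_u$ means pushing forward along an affine map to $\mathcal Z_u$, and taking the part of weight zero. For a bounded complex of vector bundles, the powers of the ideal of the zero section induce a finite filtration on this part.

Therefore $Rf_*R\Gamma_{\mathcal Y}(\KK\otimes\LL)$ is a successive extension of the images under $\nu_{u*}$ of those terms
\begin{equation}\label{terms}
\LL\otimes{\textstyle\bigwedge^j}(\mu\otimes V)^\vee\otimes\Sym^a(\NN^\pm)^\vee\otimes\Sym^m\NN^\mp\otimes\det\NN^\mp\,[\,j-\rk\NN^\mp]
\end{equation}
which have weight zero. Here we use that $Rf_*$ commutes with increasing unions, and that only finitely many terms have weight zero, as we shall now see.

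\bigskip
\noindent
{\em Step 4.} The first stratification.

\bigskip

For $\XX^-_u$, the term (\ref{terms}) has weight $j+a+m+u-1$. So the strata with $u\geq 2$ contribute nothing, and $\XX^-_1$ contributes $\nu_{1*}\HH^{-2}[-1]$.

On $\XX^-_0$, the subbundle $F_1=\OO$ defines a rank $\delta$ quotient of $\mathcal V$. The image of $\sigma$ in this quotient is regular and cuts out $f^{-1}(C_n)$, the total space of $\mu\otimes W$. There $\sigma$ becomes the section of $\mu\otimes V$ given by the evaluation map $W\to V$, and $\KK$ is quasi-isomorphic to the Koszul complex of this section. Hence $\XX^-_0$ contributes the complex $[V^\vee\to W^\vee]$ on $C_n$, in degrees $-1$ and $0$.

Now $[W\to V]$ is the cone of $\OO\to R\pr_*\OO(\Xi)$. By duality, $[V^\vee\to W^\vee]$ has kernel $M$ and cokernel $Q$. The triangle
\begin{equation}\label{triangle}
\nu_{1*}\HH^{-2}[-1]\longrightarrow\mathcal C\longrightarrow[V^\vee\to W^\vee]
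\end{equation}
then shows that $\tau_{\leq-1}\mathcal C=M[1]$.

\bigskip
\noindent
{\em Step 5.} The second stratification.

\bigskip

For $\XX^+_u$, put $l=\delta-j$. Then (\ref{terms}) equals
$$
\mu^{a+m+l+1-c_u}\otimes\HH^{-2}\otimes\Sym^aT\otimes\Sym^mW\otimes{\textstyle\bigwedge^l}V\otimes N_{K-2uA}^{-1}\,[c_u-l].
$$
It has weight zero exactly when $a+m+l=c_u-1$, and then $c_u-l=a+m+1$.

On $\XX^\circ$, the zero locus of $\sigma$ is $G_n$. By hypothesis it is empty or of codimension $2\delta$, so $\KK|_{\XX^\circ}$ resolves $\OO_{G_n}$. We obtain a triangle
$$
\mathcal P[1]\longrightarrow\mathcal C\longrightarrow Rf_*(\LL|_{G_n}),
$$
where $\mathcal P$ is a successive extension of the complexes listed in (a). The first term has cohomology sheaves only in degrees $\leq-1$, and the third only in degrees $\geq 0$. So they are $\tau_{\leq-1}\mathcal C$ and $\tau_{\geq 0}\mathcal C$.

Comparing with Step 4 we get $\mathcal P\cong M$, which is (a). The sequence in (b) is the long exact sequence of (\ref{triangle}). The last assertion of (b) follows by restricting to $\XX^\circ\cap\XX^-_0$. \hfill$\Box$

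\bigskip

The terms in Lemma \ref{key} are controlled by the following variant of the vanishing arguments of \cite{Ra} and \cite{NP}.

\begin{lemma}\label{vanishing}
Let $B$ and $B'$ be line bundles on $C$, with $H^1(B')=0$, and let $U=\pr_*B'(\Xi)$ on $C_q$. Then $H^i(C_q,U^{\otimes m}\otimes S_B)=0$ for $i>\max\{m,h^1(B)\}$.
\end{lemma}

\noindent
{\em Proof of Lemma \ref{vanishing}.}
By K\"unneth, this is the cohomology of a line bundle on $C^m\times C_q$ whose restriction over $(y_1,\dots,y_m)$ is $S_{B+\sum y_i}$. By (\ref{cohomology}), for $j\geq 1$ its $j$-th direct image on $C^m$ is supported where $h^1(B+\sum y_i)\geq j$.

The variety of pairs $(y,E)$ with $E\in|K-B|$ and $E\geq\sum y_i$ is finite over $|K-B|$. Its fibres over the locus above have dimension at least $j-1$. So that locus has dimension at most $h^1(B)-j$, and the Leray spectral sequence concludes. \hfill$\Box$

\bigskip
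\noindent
{\em Proof of Theorem \ref{first}.} {\em Step 1.} Condition (\ref{star}) implies
\begin{equation}\label{acyclic}
H^i(C_n,M\otimes N_L)=0\quad\text{for all }i>0.
\end{equation}

Put $\eta=L-K$, of degree $e=d-2g+2$, and choose $D$ general. By Lemma \ref{smooth} we may use Lemma \ref{key}. We tensor its terms with $N_{L+D}$, which restricts to $N_L$ on $C_n$.

Since $N_L$ is inverse to the determinant of cohomology of $L-\xi$, and $\chi(L-\xi)=p+1$, we have $\nu_u^*N_L=\HH^{p+1}\boxtimes N_{L-uA}$. So it is enough to show that
\begin{equation}\label{product}
\bigl(\Sym^aT\otimes\HH^{p-1}\bigr)\boxtimes\bigl(\Sym^mW\otimes{\textstyle\bigwedge^l}V\otimes S_{\eta+uA}\bigr)
\end{equation}
has no cohomology in degrees $>a+m$ when $a+m+l=c_u-1$.

For $u\geq 1$, by (\ref{T}), the first factor has a left resolution by sums of the bundles $\HH^{p-1-j}$ with $0\leq j\leq u-1$. Hence it has no higher cohomology. This settles the case $uk=n$.

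If $uk<n$, then $\bigwedge^lV\otimes S_{\eta+uA}$ is the sum of the $S_{\eta+uA+D'}$ over the subdivisors $D'\leq D$ of degree $l$. As $D$ is general, (\ref{star}) gives
$$
h^1(\eta+uA+D')\leq c_u-1-l=a+m.
$$
Moreover, $\Sym^mW$ has a left resolution by sums of the bundles $\Sym^{m'}U$ with $m'\leq m$, which are direct summands of $U^{\otimes m'}$. Now (\ref{acyclic}) follows from Lemma \ref{vanishing}.

\bigskip
\noindent
{\em Step 2.} The Euler characteristic.

\bigskip

By (\ref{koszul}) and (\ref{acyclic}), $b_{p-1,2}$ is the sum of the Euler characteristics of the bundles (\ref{product}), with signs $(-1)^{a+m}$. For the first factor, (\ref{T}) gives
$$
\sum_a(-w)^a\chi(\Sym^aT\otimes\HH^{p-1})=[t^{p-1}]\,\frac{(1+wt)^{u-1}}{(1-t)^{u+1}(1+w)^{2u-1}}
$$
when $u\geq 1$. When $u=0$ the two sides are $1$ and $1-(-w)^p$. They agree modulo $w^{c_0}$, because $p=c_0+e-2>c_0$, and this is all we need.

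For the second factor we use Riemann-Roch on $C_q$, $q=n-uk$, as in \cite{LLP}. Let $\varepsilon=c_1(S_y)$, let $\theta$ be the pull-back of the theta class, and put $x=\exp(\varepsilon)-1$. We have ({\em see} \cite{ACGH}, Chapters VII and VIII)
$$
\varepsilon^{q-j}\theta^j=\frac{g!}{(g-j)!},\qquad
\mathrm{td}(C_q)=\Bigl(\frac{\varepsilon(1+x)}{x}\Bigr)^{q-g+1}\exp\Bigl(\frac{\theta}{x}-\frac{\theta}{\varepsilon}\Bigr).
$$
Writing the integral as a residue in $\varepsilon$ and passing to the variable $x$, we find that a class with Chern character $\alpha(x)\exp(\theta\beta(x))$ has Euler characteristic
$$
[x^q]\,(1+x)^{q-g}\,\alpha(x)\,\bigl(1+x\beta(x)\bigr)^g.
$$
Grothendieck-Riemann-Roch gives $\mathrm{ch}(U-V)=(1+x)(n+uk-g+1-\theta)$. So $\sum_{m,l}(-1)^mw^{m+l}\Sym^mW\otimes\bigwedge^lV$ has Chern character
$$
\frac{(1+w)^{2u+1}}{(1+w+wx)^{n+uk-g+1}}\exp\Bigl(\frac{\theta\,w(1+x)}{1+w+wx}\Bigr).
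$$
Finally $\mathrm{ch}(S_{\eta+uA})=(1+x)^{e+uk}$. Multiplying the two factors, the terms with a given $u$ add up to
$$
[x^{n-uk}w^{c_u-1}t^{p-1}]\,\frac{(1+x)^{n-g+e}(1+w)^2\bigl(1+w(1+x)^2\bigr)^g(1+wt)^{u-1}}{(1+w+wx)^{n+uk+1}(1-t)^{u+1}}.
$$
Substitute $w=v/((1+x)(1-v))$. For any series $\Psi$ we then have $[w^i]\Psi=[v^i](1+x)^i(1-v)^{i-1}\Psi$, and the expression above becomes $[x^{n-uk}v^{c_u-1}t^{p-1}]\Phi_u$. \hfill$\Box$

\bigskip
\noindent
{\em Proof of Theorem \ref{second}.} Both spaces vanish for $p\geq r$. So let $1\leq n\leq(g+1)/2$, and note that $e\geq g+2\geq 2n+1$.

\bigskip
\noindent
{\em Step 1.} Condition (\ref{star}) holds.

\bigskip

Suppose that $uk<n$ and $b=h^1(\eta+uA)\geq c_u>0$, and put $a=h^0(\eta+uA)$. We have $c_u\geq n-1-u(k-2)\geq 2u$. Together with Riemann-Roch, this gives
$$
b\geq u+1,\qquad a\geq e-n+1\geq n+2,\qquad g\leq b+n+u(k-2).
$$
Let $\mathcal E=\pi_*(\eta+uA)$. Let $\mathcal E_+$ be the sum of its line bundle summands of degree $\geq 0$, and $\mathcal E_-$ the sum of those of degree $\leq-2$. Their ranks $i$ and $j$ are positive, and $j\leq b$. If $j\geq 2$, then
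$$
h^1(\mathcal E_+^\vee\otimes\mathcal E_-)=ja+i(b-j)\geq 2a+b-2>g.
$$
If $j=1$, then $\mathcal E_-=\OO(-b-1)$, and
$$
h^1(\mathcal E^\vee\otimes\mathcal E_-)=a+(k-1)(b-1)\geq n+1+b+u(k-2)>g.
$$
In both cases $h^1(\End\mathcal E)>g$, against Theorem \ref{larson}.

\bigskip
\noindent
{\em Step 2.} Comparison with the scroll.

\bigskip

By (\ref{koszul}) and (\ref{acyclic}), $b_{p,1}=\chi(Q\otimes N_L)$. By Lemma \ref{smooth}, $G_n$ is empty, so $Q\cong\nu_{1*}\HH^{-2}$ by Lemma \ref{key}. Hence $b_{p,1}=0$ if $n<k$, and otherwise
$$
b_{p,1}=\chi(\HH^{p-1}\boxtimes N_{L-A})=p\binom{r-k+1}{n-k}=p\binom{r-k+1}{p+1}.
$$
The scroll $X$ is resolved by an Eagon-Northcott complex \cite{Sch}, so $K_{p,1}(X,\OO_X(1))$ has dimension $p\binom{h^0(L-A)}{p+1}\geq b_{p,1}$. It injects into $K_{p,1}(C,L)$, because $C\subset X$ is nondegenerate. The theorem follows. \hfill$\Box$

\bigskip
\noindent
{\em Proof of Theorem \ref{third}.} {\em Step 1.} Independent divisors.

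\bigskip

Call an effective divisor $\xi$ independent if $H^1(L-\xi)=0$. For $\xi\in C_n$ this means $h^0(L-\xi)=p+1$, and it holds for general $\xi$. If $\xi$ is not independent, then $\xi-\eta$ is effective, so $\xi$ is nonspecial. Thus special divisors are independent. In particular the fibres of $\pi$ are, since $k\leq g$. Adding general points, we see that the general member of $\nu_1(\Sigma_1)$ is independent.

The general point $(\xi,\langle 1,z\rangle)$ of each component of $G_n$ also has $\xi$ independent. This is clear if $\xi$ is special. Otherwise the component dominates $C_n$, because over the nonspecial divisors these pairs form an open subset of a projective bundle.

\bigskip
\noindent
{\em Step 2.} A linear form $\zeta\in Z^\vee$ which kills all the $\gamma(\xi,z)$ is zero.

\bigskip

By (\ref{leray}) and (\ref{acyclic}), we may view $\zeta$ as a section of $R^1\pr_*K(-\Xi)\otimes N_L$. Let $\xi$ be independent. Evaluation at $\xi$ is induced by the map $\bigwedge^nM_L\to\OO_C(-\xi)$ obtained from the linear form $\bigwedge^nH^0(L)\to\det H^0(L|_\xi)$. This form corresponds to $\tau_0\wedge\dots\wedge\tau_p\in\bigwedge^{p+1}H^0(L)$. So the transpose $\OO_C(\xi)\to\bigwedge^pM_L\otimes L$ sends $1$ to $\gamma(\xi,1)$, and hence $z$ to $\gamma(\xi,z)$. Therefore $\zeta$ vanishes in the fibre at every independent $\xi$.

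It follows that the image of $\zeta$ in $H^0(N_L)$ is zero, so $\zeta\in H^0(Q\otimes N_L)$. By Step 1, its image in $\nu_{1*}\HH^{-2}\otimes N_L$ vanishes at the general point of $\Sigma_1$, so it is zero too. By Lemma \ref{key}(b), $\zeta$ is then a section of $\LL\otimes f^*N_L$ on $G_n$, and it vanishes on a dense subset. As $G_n$ is reduced, $\zeta=0$. \hfill$\Box$

\begin{center}
{\bf 3. Final remarks}
\end{center}

\begin{remark}
{\rm The bound $4g-3$ in Theorem \ref{first} is optimal for every $k\geq 3$. By Theorem 1.2 of \cite{LLP}, a nonhyperelliptic curve has $b_{r-g,2}=\binom{h^0(L-K)+g-2}{g-1}$. This distinguishes $2K$ from the other line bundles of degree $4g-4$.

For a {\em general} $L$ of any degree $d\geq 2g+1$, condition (\ref{star}) holds whenever $p\geq g-2$. For such $L$ we get the whole table once $d\geq 3g-3$.}
\end{remark}

\begin{remark}
{\rm The range of $p$ in Theorem \ref{second} is optimal for $3\leq k\leq(g+1)/2$. Take $n=[(g+3)/2]$. Theorem \ref{larson} provides $\xi\in C_n$ such that $\pi_*\OO_C(\xi)$ has a summand $\OO^{\oplus 2}$, and hence a pencil $\langle 1,z\rangle$ not composed with $\pi$. The quadrics involved in $\gamma(\xi,z)$ are the $\tau_i\cdot z\tau_j-\tau_j\cdot z\tau_i$. Since $L-\xi$ is very ample, they do not all contain the line through two points of a general fibre of $\pi$ at which $z$ takes different values. So $\gamma(\xi,z)$ does not come from $X$. We do not claim that the bound $3g$ is optimal.}
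\end{remark}

\begin{remark}
{\rm For $g=8$, $k=4$ and a general $L$ of degree $21$, Theorem \ref{first} gives
\begin{center}
{\footnotesize\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|cccccccccccc}
$p$&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
$b_{p,1}$&70&476&1617&3388&4620&3960&1666&144&9&--&--&--\\
$b_{p,2}$&--&--&--&--&--&49&760&1395&980&385&84&8
\end{tabular}}
\end{center}
The entry $b_{8,1}=144$ is to be compared with $80$ for the scroll, and $112$ for a generic curve of genus $8$.}
\end{remark}

\begin{remark}
{\rm The proof shows that, under (\ref{star}), the formula of Theorem \ref{first} holds for every cover such that $G_n$ is empty or of dimension $2n-g-1$. The conclusion of Theorem \ref{second} holds for $p=r-n$ whenever (\ref{star}) holds and $G_n$ is empty.

For example, suppose that $\pi$ does not factor nontrivially. A point of $G_n$ then maps $C$ birationally onto a curve of arithmetic genus at most $(k-1)(n-1)$ in the ruled surface $\PP(F)$. So $G_n$ is empty for {\em every} such cover with $g>(k-1)(n-1)$.

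Some hypothesis on $C$ is needed in Theorem \ref{third}. A nonhyperelliptic curve of genus $4$ with a single $g^1_3$ has $b_{r-3,1}=2(r-3)$ for large $d$ by \cite{LLP}, and its pencil accounts for only half of this. We do not know whether, on an arbitrary curve, the Betti numbers depend only on the degree of $L$ once $d\geq 4g-3$.}
\end{remark}

\end{document}
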